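# Recognising cluster-tilted algebras: quadratic monomial algebras and a finite criterion in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Brüstle, Charbonneau-Jodoin and Plamondon determined which gentle algebras of triangulated surfaces are cluster-tilted. We classify all cluster-tilted quadratic monomial algebras, including the wild ones. We then give a finite numerical criterion for an arbitrary quiver to be the quiver of a cluster-tilted algebra. It follows that mutation-acyclicity is decidable in every rank, in polynomial space.

## 1. Introduction

Let $k$ be an algebraically closed field. Algebras are basic and finite-dimensional, modules are right modules, and paths are composed from left to right.

### Previous results

The main theorem of [ABCP] states that the gentle algebra $A(\Gamma)$ of a triangulated unpunctured surface $S$ is cluster-tilted if and only if $S$ is a disc or an annulus. Its type is then $\mathbb A$ or $\widetilde{\mathbb A}$. The recognition problem has since been studied in two directions.

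*Larger classes of algebras.* Babaei and Grimeland [BG] classified the special biserial cluster-tilted algebras, which have type $\mathbb A$, $\widetilde{\mathbb A}$ or $\mathbb D$. Garcia Elsener [GE] classified the monomial 2-Calabi–Yau tilted algebras. That class contains every $A(\Gamma)$, and her theorem does not say which of its members are cluster-tilted.

*Arbitrary quivers.* A cluster-tilted algebra is determined by its quiver [BIRS]. The quivers that occur are the *mutation-acyclic* ones, meaning those mutation equivalent to an acyclic quiver [BMR]. Mutation-acyclicity was decided for three vertices in [ABBS, BBH]. In October 2026, Armstrong-Williams, Hirst, Jackson and Lee [AHJL] decided it for four vertices, with a computer-assisted proof. They record the general decision problem as open, and prove that no semialgebraic criterion exists for four or more vertices. In arbitrary rank, Neville [Ne] bounded the acyclic quivers that can lie in a given mutation class, which gives a necessary condition.

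### New results

Let $A=kQ/I$ be *quadratic monomial*, so that $I$ is generated by paths of length two. This keeps only one of the four axioms of a gentle algebra. A *zero triangle* is an oriented cycle $\alpha\beta\gamma$ through three distinct vertices, called its *corners*, with $\alpha\beta,\beta\gamma,\gamma\alpha\in I$.

Suppose that distinct zero triangles share no arrow. Form an undirected multigraph $Q^*$ by replacing the three arrows of each zero triangle $t$ with a new vertex $t$, its *centre*, joined to the corners by three *legs*. Call the vertices of $Q$ *ordinary*. A corner $v$ of $t$ is **free** if removing the leg $tv$ disconnects $Q^*$, and the part containing $v$ is a tree whose ordinary vertices all have degree at most $2$ in $Q^*$.

**Theorem A.** *A connected quadratic monomial algebra $kQ/I$ is cluster-tilted if and only if:*

- **(A1)** *every path of length two in $I$ lies on a zero triangle, and distinct zero triangles share no arrow;*
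- **(A2)** *every zero triangle has a free corner.*

The proof also computes the type. For $A(\Gamma)$, condition (A2) says exactly that $S$ is a disc or an annulus (§3.4).

The second theorem places no restriction on the relations. Let $Q$ be a quiver without loops or 2-cycles, with vertices numbered $1,\dots,n$. Let $U$ be the upper unitriangular matrix with
$$U_{ij}=\#\{i\to j\}-\#\{j\to i\}\qquad(i<j).$$
Write $\langle-,-\rangle$ for the Euler form of an acyclic quiver, and put $|x|=\sum_i|x_i|$.

**Theorem B.** *Let $Q$ be connected, without loops or 2-cycles, with $n\ge2$ vertices and $m$ arrows. The following are equivalent.*

1. *$Q$ is the quiver of a cluster-tilted algebra, that is, $Q$ is mutation-acyclic.*
2. *There exist a numbering of $Q$ for which $U^{-1}$ has nonnegative entries, an acyclic quiver $\Delta$ with $n$ vertices and at most $m^n$ arrows, and positive real roots $d_1,\dots,d_n$ of $\Delta$ such that*
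$$\langle d_i,d_j\rangle=(U^{-1})_{ij}\quad\text{and}\quad |d_i|\le(m+1)^{8n^4}\qquad\text{for all }i,j.$$

*In (2), $Q$ is mutation equivalent to $\Delta$.*

Without the bounds, this equivalence follows from known results on exceptional sequences; compare the criterion of Speyer and Thomas [ST]. The new point is the bound on the roots, which makes the criterion finite.

**Corollary C.**

1. *Mutation-acyclicity is decidable for all quivers, in space polynomial in the binary size of the exchange matrix. For each fixed rank it is decidable in time polynomial in the number of arrows.*
2. *Mutation equivalence of two quivers, up to isomorphism, is decidable whenever one of them is mutation-acyclic.*
3. *Over $\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$, it is decidable whether a given bound quiver algebra is cluster-tilted.*

The constants are not optimised. In rank four, the search in [AHJL] is much smaller than ours.

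## 2. Results used

Write $\mathcal C_\Delta$ for the cluster category of an acyclic quiver $\Delta$ [BMRRT].

**(S1)** [ABS] If $T$ is a tilting $k\Delta$-module and $C=\operatorname{End}T$, then $\operatorname{End}_{\mathcal C_\Delta}T\cong C\ltimes\operatorname{Ext}^2_C(DC,C)$. Every cluster-tilted algebra arises in this way. Its quiver is obtained from that of $C$ by adding an arrow $j\to i$ for each relation from $i$ to $j$ in a minimal system of relations.

**(S2)** [HR] A tilted algebra has an acyclic quiver and global dimension at most $2$. Each indecomposable module has projective or injective dimension at most $1$.

**(S3)** [BMRRT, BMR] The quivers of cluster-tilted algebras of type $\Delta$ are exactly those mutation equivalent to $\Delta$. They have no loops or 2-cycles. If $A$ is cluster-tilted and $e$ is an idempotent, then $A/AeA$ is cluster-tilted.

**(S4)** [KR] Cluster-tilted algebras are Gorenstein of dimension at most $1$.

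**(S5)** [BIRS] The Jacobian algebra of a quiver with potential mutation equivalent to $(\Delta,0)$ is cluster-tilted of type $\Delta$. Cluster-tilted algebras with isomorphic quivers are isomorphic.

**(S6)** [Ga, Lemma 3.5] Let $f:R\to Q'$ be a morphism from a finite tree quiver to a finite acyclic quiver, injective on the arrows incident with each vertex. Then the push-down $(f_*N)_i=\bigoplus_{f(u)=i}N_u$ preserves indecomposability. The cited lemma applies because $R$ embeds in the universal cover of $Q'$, whose covering group is torsion-free.

Let $\Phi$ be the Coxeter transformation of $\Delta$, defined by $\langle x,\Phi y\rangle=-\langle y,x\rangle$.

**(S7)** [PT, Ri; see also Ke, §3] If $\Delta$ is connected and wild, the spectral radius $\rho$ of $\Phi$ exceeds $1$, and $\rho^{\pm1}$ are simple eigenvalues. Their eigenvectors $y^\pm$ can be chosen so that the dimension vector $x$ of an indecomposable module satisfies

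- $\langle y^-,x\rangle<0<\langle x,y^+\rangle$ if the module is preprojective;
- $\langle y^-,x\rangle>0$ and $\langle x,y^+\rangle>0$ if it is regular.

## 3. Proof of Theorem A

In §§3.1–3.2, $A=kQ/I$ is connected, quadratic monomial and cluster-tilted.

### 3.1. Triangles and a tilted quotient

**Lemma 1.** *Condition (A1) holds.*

This also follows from [GE]. We give a proof in any characteristic, using the syzygy argument of [CSZ].

*Proof.* For an arrow $\alpha$ we have $\Omega(\alpha A)=\bigoplus_{\alpha\beta\in I}\beta A$. By (S4), the submodule $\alpha A$ of $A$ is Gorenstein projective. The syzygy of an indecomposable nonprojective Gorenstein projective module is again indecomposable and nonprojective. Thus, if $\alpha\beta\in I$, then $\alpha$ determines $\beta$, and $\beta$ itself begins a relation. Dually, $\beta$ determines $\alpha$. So the relations form arrow-disjoint cyclic sequences.

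Take a relation $x\to y\to z$. Its three vertices are distinct by (S3). Apply the preceding paragraph to the cluster-tilted quotient of $A$ by all other vertices. Since there are no loops or 2-cycles, the cyclic sequence through our relation has the form
$$\alpha_1\beta_1\gamma_1\cdots\alpha_s\beta_s\gamma_s,\qquad \alpha_i:x\to y,\quad\beta_i:y\to z,\quad\gamma_i:z\to x.$$
If $s\ge2$, every power of $\alpha_1\beta_2\gamma_1$ is nonzero, contradicting finite dimension. Hence $s=1$. ∎

**Lemma 2.** *One can delete exactly one arrow from each zero triangle so that the resulting quotient of $A$ is tilted.*

*Proof.* Write $A=C\oplus J$ as in (S1), with $J=\operatorname{Ext}^2_C(DC,C)$. After conjugating this decomposition by a unit, we may assume that the vertex idempotents $e_i$ lie in $C$. Order the vertices so that $e_iCe_j=0$ for $i>j$. Call an arrow $i\to j$ of $Q$ *backward* if $i>j$.

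The added arrows in (S1) are backward, and they represent a basis of the top of the bimodule $J$. Therefore $J$ is the ideal generated by $\bigoplus_{i>j}e_iAe_j$. This is also the ideal generated by the backward arrows of our given presentation. So $C\cong A/J$ is presented by the remaining arrows and the quadratic relations among them.

Each zero triangle contains a backward arrow. It contributes one relation to $C$ if it contains exactly one backward arrow, and none otherwise. By (S1), the number of backward arrows equals the number of these relations. Hence each zero triangle contains exactly one backward arrow, and there are no others. ∎

Fix this quotient $C$. Write the surviving arrows of a zero triangle $t$ as
$$x\xrightarrow{\alpha_t}y\xrightarrow{\beta_t}z,$$
and call $x,y,z$ its *source*, *middle* and *sink* corners. For a $C$-module $X$,
$$X_{\alpha_t}\text{ not injective}\Rightarrow\operatorname{pd}X=2,\qquad X_{\beta_t}\text{ not surjective}\Rightarrow\operatorname{id}X=2.\tag{1}$$
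Indeed, the resolution $0\to e_zC\to e_yC\to\alpha_tC\to0$ gives $\operatorname{Ext}^1(\alpha_tC,X)=\operatorname{coker}X_{\beta_t}$. Since $\alpha_tC$ is a summand of $\operatorname{rad}e_xC$, this cokernel is a summand of $\operatorname{Ext}^2(S_x,X)$. This proves the second implication, and the first is dual.

### 3.2. Necessity of a free corner

A walk in $Q^*$ is *reduced* if it never immediately retraces an edge. Let $v$ be a corner of $t$. A reduced walk whose first step goes from $t$ to $v$ is *bad* if it has one of the following types:

- **fork:** it ends at an ordinary vertex of degree at least $3$;
- **source:** its last step enters a centre from its source corner;
- **sink:** its last step enters a centre from its sink corner.

Call the corner $v$ of $t$ *quiet* if there is no such bad walk.

**Lemma 3.** *Every zero triangle has a quiet corner.*

*Proof.* Suppose that $t$, with surviving arrows $x\xrightarrow{\alpha}y\xrightarrow{\beta}z$, has none. We construct an indecomposable $C$-module whose projective and injective dimensions are both $2$, contradicting (S2).

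*A tree over the quiver of $C$.* For each $v\in\{x,y,z\}$ choose a shortest bad walk, and let $w$ be its last ordinary vertex. Between $v$ and $w$, it enters centres only from middle corners. Each passage through a centre therefore corresponds to a single arrow of $C$, and we obtain a walk from $v$ to $w$ in the quiver of $C$.

Let $R_v$ be an abstract line quiver copying this walk, rooted at its initial vertex. In the fork case, choose two edges of $Q^*$ at $w$ other than the edge of arrival. Each gives an arrow of $C$ incident with $w$: for a leg, take a surviving arrow of its triangle at $w$. Attach copies of these two arrows, with two new leaves, at the end of the line.

Join the three roots by a *central path* $x\xrightarrow{\alpha}y\xrightarrow{\beta}z$. This gives a tree quiver $R$ with a morphism $f$ to the quiver of $C$. At each vertex of $R$, the incident arrows come from distinct edges of $Q^*$, except for the two central arrows at $y$. Hence (S6) applies to $f$, and the central path is the only path of length two mapped to a relation. So $f_*N$ is a $C$-module whenever the central composite in $N$ is zero.

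Suppose that the walk for $v$ has source type and ends at the centre $t'$. Since it is reduced, no arrow of $R$ at the end of its line maps to $\alpha_{t'}$. By (1), $\operatorname{pd}f_*N=2$ whenever $N$ is nonzero at that vertex. Sink type similarly forces $\operatorname{id}f_*N=2$.

*Representations of the three arms.* In source or sink type, let $N^v$ be the representation of $R_v$ with $k$ at every vertex and identity maps. In fork type, put $k^2$ and identity maps on the line, and $k$ on the two leaves. Choose the leaf maps of rank one so that they determine the two coordinate axes, as an image or a kernel according to orientation. The endomorphisms of $N^v$ are then the diagonal matrices. Those preserving $L=k(1,1)$ are scalar.

If the walk for $x$ has sink type, extend $N^x$ by zero. Its push-down has injective dimension $2$. It also has projective dimension $2$, because $\alpha$ kills $N^x_x$. This is impossible. Dually, the walk for $z$ does not have source type.

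Extend $N^x$ across $\alpha$ to a representation $N^-$ with $N^-_y=k$. Use the identity in source type and the quotient $k^2\to k^2/L$ in fork type. Similarly, extend $N^z$ across $\beta$ to a representation $N^+$ with $N^+_y=k$. Use the identity in sink type and the inclusion $L\subset k^2$ in fork type. Both $N^-$ and $N^+$ have endomorphism ring $k$. By (1) and the observation above, for $N$ with zero central composite:

- if $N|_{R_x}=N^x$ and $\ker N_\alpha=\ker N^-_\alpha$, then $\operatorname{pd}f_*N=2$;
- if $N|_{R_z}=N^z$ and $\operatorname{im}N_\beta=\operatorname{im}N^+_\beta$, then $\operatorname{id}f_*N=2$.

*Gluing.* Define $N$ according to the type of the walk for $y$.

- Source type: glue $N^y$ to $N^+$ at $y$, and put zero on $R_x$.
- Sink type: glue $N^y$ to $N^-$ at $y$, and put zero on $R_z$.
- Fork type: use $N^x,N^y,N^z$, with central maps
$$N^x_x\to N^-_y\cong L\subset k^2,\qquad k^2\to k^2/L\cong N^+_y\to N^z_z.$$

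In each case the central composite is zero and $\operatorname{pd}f_*N=\operatorname{id}f_*N=2$. Every endomorphism of $N$ is scalar on $R_y$. In fork type this holds because it preserves $L=\operatorname{im}N_\alpha$. It then induces the same scalar on each of $N^-,N^+$ that was used. Thus $\operatorname{End}N=k$, and $f_*N$ is indecomposable by (S6). ∎

**Lemma 4.** *A zero triangle with a quiet corner has a free corner.*

*Proof.* Let $v$ be a quiet corner of $t$, and let $Y$ be the component of $Q^*\setminus\{t\}$ containing $v$. By quietness, the ordinary vertices of $Y$ have degree at most $2$ in $Q^*$.

Suppose that $Y$ contains a cycle. Walk from $t$ to $v$, then along a shortest path in $Y$ to the cycle. The first vertex reached on the cycle has degree at least $3$, so it is a centre. Going once around the cycle enters that centre through a second leg. Only one of these two legs comes from the middle corner, contradicting quietness. Hence $Y$ is a tree.

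If $Y$ contains no other corner of $t$, then $v$ is free. Otherwise let $v'\in Y$ be another corner. The reduced walk $t,v,\dots,v',t$ shows that $v'$ is the middle corner. In particular, the third corner $v''$ is not in $Y$. This walk can be continued by any reduced walk beginning $t,v''$, so $v''$ is also quiet. Its component contains neither $v$ nor $v'$, so the preceding argument shows that $v''$ is free. ∎

Lemmas 1, 3 and 4 prove necessity.

### 3.3. Sufficiency

Assume (A1) and (A2). Finite dimension and (A1) exclude loops and 2-cycles. The algebra $A$ is the Jacobian algebra of $(Q,W)$, where $W$ is the sum of the zero triangles. By (S5), it suffices to mutate $(Q,W)$, in the sense of [DWZ], to an acyclic quiver.

We use induction on the number of zero triangles. If there are none, then $I=0$ and $Q$ is acyclic.

Otherwise choose a triangle $t$ and a free corner $x$ cutting off a tree with as few vertices as possible. This tree contains no centre, because such a centre would have a free corner cutting off a smaller tree. So it is a line $x=x_1,x_2,\dots,x_r$.

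Write $t$ as $z\xrightarrow{\gamma}x\xrightarrow{\alpha}y\xrightarrow{\beta}z$, and put $W=W_0+\gamma\alpha\beta$. Premutation at $x$ gives the potential
$$W_0+[\gamma\alpha](\beta+\alpha^*\gamma^*)+t'.$$
Here $t'=0$ if $r=1$. If $r>1$, then $t'$ is the triangle $z\to x_2\to x\to z$ or $y\to x\to x_2\to y$, according to the orientation of the arrow between $x$ and $x_2$.

The arrow $\beta$ does not occur in $W_0$ or $t'$. The substitution $\beta\mapsto\beta-\alpha^*\gamma^*$ therefore splits off the trivial term $[\gamma\alpha]\beta$. Thus mutation replaces $\beta$ by the path $y\to x\to z$, and $t$ by $t'$. The corner $x_2$ of $t'$ carries the shorter line $x_2,\dots,x_r$.

After mutating at $x_1,\dots,x_r$ we obtain $(Q',W_0)$. Up to isomorphism, $Q'$ arises from $Q$ by deleting $x_1,\dots,x_r$ and subdividing $\beta$ into an oriented path of length $r+1$.

The corresponding quadratic monomial algebra is finite-dimensional, since it comes from a quotient of $A$ by subdividing an arrow involved in no relation. It satisfies (A1). The graph $Q'^*$ comes from $Q^*$ by removing the pendant line and replacing $y-t-z$ by a path whose inner vertices are ordinary of degree $2$. All other degrees are unchanged, so the free corners of the remaining triangles stay free. Induction completes the proof of Theorem A, and the final acyclic quiver is the type of $A$. ∎

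### 3.4. The surface case

For $A(\Gamma)$, condition (A1) holds by construction. Every ordinary vertex of $Q^*$ has degree at most $2$, because an arc borders two triangles. Moreover, $Q^*$ embeds in $S$ as a deformation retract.

If its first Betti number is at most $1$, every centre has a leg cutting off a tree. If it is at least $2$, repeatedly removing leaves produces a graph with a vertex of degree $3$. That vertex is a centre with no free corner.

So $A(\Gamma)$ is cluster-tilted exactly when $S$ is a disc or an annulus. The reduction in §3.3 keeps ordinary degrees at most $2$, so the type is $\mathbb A$ or $\widetilde{\mathbb A}$. Together with (S1), this recovers the four equivalent conditions of [ABCP, Theorem 1.1].

## 4. Proof of Theorem B

Let $T=\bigoplus T_i$ be a basic tilting $k\Delta$-module, numbered so that $\operatorname{Hom}(T_i,T_j)=0$ for $i>j$. Put $d_i=\underline{\dim}\,T_i$, $C=\operatorname{End}T$ and
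$$G_{ij}=\langle d_i,d_j\rangle=\dim e_jCe_i.$$
Since $C$ has global dimension at most $2$, the entry $(G^{-1})_{ij}$ for $i<j$ is the number of minimal relations from $j$ to $i$ minus the number of arrows from $j$ to $i$ [Bo]. By (S1),
$$G^{-1}\text{ is the matrix }U\text{ of the quiver of }\operatorname{End}_{\mathcal C_\Delta}T.\tag{2}$$

Put $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. For a real root $d$, let $s_d(x)=x-(d,x)d$.

### 4.1. Sufficiency of the criterion

Assume condition (2) of Theorem B. The $d_i$ form a basis with upper unitriangular Gram matrix. We first recall why $s_{d_1}\cdots s_{d_n}=\Phi$. Put $x_i=s_{d_i}\cdots s_{d_n}x$ and $x_{n+1}=x$. Unitriangularity gives
$$\langle d_i,x_1\rangle=\langle d_i,x_i\rangle=-\langle x_{i+1},d_i\rangle=-\langle x,d_i\rangle$$
for every $i$, so $x_1=\Phi x$.

Igusa and Schiffler [IS] proved that $n$ positive real roots whose reflections have this product are the dimension vectors of a complete exceptional sequence $(T_1,\dots,T_n)$. In particular, $\operatorname{Ext}^1(T_j,T_i)=0$ for $j\ge i$.

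Let $i<j$. If $\operatorname{Hom}(T_i,T_j)=0$, then $\langle d_i,d_j\rangle\ge0$ forces $\operatorname{Ext}^1(T_i,T_j)=0$. Otherwise, a nonzero map $T_i\to T_j$ is injective or surjective by [HR, Lemma 4.1]. Then $\operatorname{Ext}^1(T_i,T_j)$ is a quotient of $\operatorname{Ext}^1(T_j,T_j)$ or of $\operatorname{Ext}^1(T_i,T_i)$, and again vanishes.

Thus $T=\bigoplus T_i$ is tilting. By equation (2), its cluster-tilted algebra has quiver $Q$. By (S3), $Q$ is mutation equivalent to $\Delta$.

### 4.2. Necessity: bounding the acyclic quiver

Now let $Q$ be the quiver of $\operatorname{End}_{\mathcal C_\Delta}T$ for a basic cluster-tilting object $T$. Then $\Delta$ is connected.

If $\Delta$ is Dynkin, we may take $T$ to be a tilting module after changing the orientation [BMRRT, Theorem 3.3]. Otherwise, the nonregular indecomposables of $\mathcal C_\Delta$ are the objects $\tau^{-j}P_i$, where $j\in\mathbb Z$ and $P_i$ is indecomposable projective. If any occur in $T$, apply a power of $\tau$ so that the least exponent $j$ occurring is $0$. In the non-Dynkin case we may therefore assume that

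> $T$ is a tilting module which is regular or has a projective summand.

The $d_i$ are positive real roots, and $G=U^{-1}$ is nonnegative. It remains to prove the two bounds.

The paths between two fixed vertices of the quiver of $C$ are words of length at most $n-1$ in at most $m$ letters, none a prefix of another. Hence $G_{ij}\le m^{n-1}$.

Let $E$ be the Gram matrix of the Euler form in the basis of simple roots $\varepsilon_i$. Its inverse counts paths in $\Delta$. Since $E$ and $G$ are congruent, $\operatorname{tr}(E^{-1}E^{\mathsf T})=\operatorname{tr}(G^{-1}G^{\mathsf T})$. Therefore
$$\#\{\text{arrows of }\Delta\}\le-\sum_{i\ne j}E_{ij}(E^{-1})_{ij}=-\sum_{i<j}U_{ij}G_{ij}\le m^n.$$
This step is a version of Neville's bound [Ne].

If $\Delta$ is Dynkin, then $|d_i|\le6n$, which suffices.

If $\Delta$ is Euclidean, the defect cannot vanish on the basis $(d_i)$, so $T$ is not regular and has a projective summand $P_l$. The $l$-th coordinate of $d_i$ is then an entry of $G$. Write $d_i=r+c\delta$, where $r$ is a root of the associated Dynkin diagram and $\delta$ is the minimal positive imaginary root. The coordinates of $r$ and $\delta$ have absolute value at most $6$. So $|c|\le m^{n-1}+6$ and $|d_i|\le6n(m^{n-1}+7)$, which again suffices.

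### 4.3. Necessity: bounding the roots in the wild case

We construct a linear form $h$ that is bounded above on the $d_i$ and bounded away from zero on a small basis of the root system.

Put
$$M=(m+1)^{n+1},\qquad K=M^{2n}.$$
Since $n\le m+1$, we have $M\ge n^3\ge8$. Let $\|\cdot\|$ be the operator norm associated with $|\cdot|$, and put $p_i=\underline{\dim}\,P_i=E^{-\mathsf T}\varepsilon_i$.

The matrices $U$, $E$ and their transposes have norm at most $m^n+1\le M/2$. From $E^{-1}=\sum_{l<n}(1-E)^l$ and $\Phi=-E^{-1}E^{\mathsf T}$ we obtain
$$|p_i|\le M^{n-1},\qquad\|\Phi^{\pm1}\|\le M^n/2.\tag{3}$$
In the basis $(d_i)$, the matrix of $\Phi$ is $-UG^{\mathsf T}$. Hence $\rho\le(m+1)nm^{n-1}\le M$.

The number $\rho$ is an algebraic unit of degree at most $n$, and its conjugates have modulus at most $\rho$. Taking field norms gives Liouville's inequality:
$$0\ne\xi\in\mathbb Z[\rho],\quad Z\ge1,\quad|\sigma\xi|\le Z\text{ for all }\sigma\quad\Longrightarrow\quad|\xi|\ge Z^{1-n}.\tag{4}$$
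Here and below, $\sigma$ ranges over the embeddings $\mathbb Q(\rho)\to\mathbb C$.

**Step 1: a bilinear form bounded in two bases.** For a basis of $\mathbb Z^n$, let $V$ be the inverse of its Gram matrix. Let $F$ be the bilinear form whose matrix in that basis is the adjugate
$$\operatorname{adj}(V+\rho V^{\mathsf T}).$$
A base change $S\in GL_n(\mathbb Z)$ replaces $V$ by $S^{-1}VS^{-\mathsf T}$, and so replaces this adjugate by $S^{\mathsf T}\operatorname{adj}(V+\rho V^{\mathsf T})S$. Thus $F$ is independent of the basis. It takes values in $\mathbb Z[\rho]$.

For $V=E^{-1}$, the matrix $V+\rho V^{\mathsf T}=(\rho-\Phi)E^{-\mathsf T}$ has rank $n-1$. Its kernel is spanned by $Ey^+$, and the kernel of its transpose by $E^{\mathsf T}y^-$. Consequently
$$F(x,x')=\kappa\,\langle x,y^+\rangle\langle y^-,x'\rangle\qquad\text{for some }\kappa\ne0.\tag{5}$$

For the bases $(p_i)$ and $(d_i)$ we have $V=E^{\mathsf T}$ and $V=U$, respectively. In both cases $\|V+\sigma(\rho)V^{\mathsf T}\|\le M^2$. Bounding minors by products of column norms gives
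$$|\sigma F(p_i,p_j)|\le K/M^2,\qquad|\sigma F(d_i,d_j)|\le K/M^2.\tag{6}$$

**Step 2: normalising $T$.** Choose $p$ among the $p_i$, taking it to be one of the $d_i$ if $T$ is not regular. Put
$$a(x)=\pm F(p,x),\qquad b(x)=\pm F(x,p).$$
By (5) and (S7), we can choose the signs so that $a$ and $b$ are positive multiples of $\langle y^-,-\rangle$ and $\langle-,y^+\rangle$. Then $a\Phi=\rho a$ and $b\Phi=\rho^{-1}b$.

The coordinate vector of $x$ in the basis $(p_i)$ is $E^{\mathsf T}x$. Hence (4) and (6) give, for $x\in\mathbb Z^n$,
$$|\sigma a(x)|,\ |\sigma b(x)|\le\frac KM|x|,\qquad K^{1-n}\le-a(p_i),\ b(p_i)\le\frac K{M^2}.\tag{7}$$

We may also assume that
$$|a(d_i)|,\ |b(d_i)|\le K/M\qquad\text{for all }i.\tag{8}$$
If $T$ is not regular, this follows from (6). If $T$ is regular, all $a(d_i)$ and $b(d_j)$ are positive, and (5) and (6) give
$$a(d_i)b(d_j)=|F(p,p)F(d_j,d_i)|\le(K/M^2)^2.$$
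Replacing $T$ by $\tau T$ preserves $G$ and multiplies $\max_i a(d_i)/\max_i b(d_i)$ by $\rho^2$. Apply a power of $\tau$ to bring this ratio into $[\rho^{-1},\rho]$. Both maxima are then at most $\sqrt\rho\,K/M^2$, proving (8).

**Step 3: a linear form negative on only a few small positive roots.** Consider $h=a+\theta b$, with $\theta\in\{1,\dots,n+1\}$. By (7) and (8),
$$|\sigma h(x)|\le K|x|,\qquad|h(d_i)|\le K.\tag{9}$$

By Kac's theorem [Ka], every positive real root is the dimension vector of an indecomposable module. The form $h$ is positive on the regular ones. The others are $\Phi^{-j}p_i$ for $j\ge0$ and $-\Phi^{-j}p_i$ for $j<0$, and
$$h(\Phi^{-j}p_i)=\theta\rho^jb(p_i)-\rho^{-j}|a(p_i)|.\tag{10}$$

For fixed $i$, at most one value of $\theta$ makes (10) vanish for some $j$. Indeed, the ratio of two such values would be a positive rational number and a power of the unit $\rho$, hence $1$. We can therefore fix $\theta$ so that $h$ vanishes on no real root.

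Let $\mathcal N$ be the set of positive real roots on which $h$ is negative. By (7) and (10), each has the form $\pm\Phi^{-j}p_i$ with
$$\rho^{2|j|}\le K^n.$$
Inequality (4) gives $\rho-1\ge(M+1)^{1-n}$, so $2\log\rho\ge(M+1)^{1-n}$. Thus
$$|j|\le2n^2(\log M)(M+1)^{n-1}\le4n^2(\log M)M^{n-1}\le M^{n+1}.$$
In particular,
$$\#\mathcal N\le n(2M^{n+1}+1)\le K.\tag{11}$$

To bound these roots, let $\Psi=\Phi^{\pm1}$. Its eigenvalues $\lambda_1,\dots,\lambda_n$ have modulus at most $\rho$, because $\Phi^{-1}$ is conjugate to $\Phi^{\mathsf T}$. Newton interpolation and the Cayley–Hamilton theorem give, for $q\ge0$,
$$\Psi^q=\sum_{l=0}^{n-1}c_l\prod_{i=1}^l(\Psi-\lambda_i),\qquad|c_l|\le\binom ql\rho^q.$$
Here $c_l$ is the complete symmetric polynomial of degree $q-l$ in $\lambda_1,\dots,\lambda_{l+1}$. Taking $q=|j|$ and using (3), every $\beta\in\mathcal N$ satisfies
$$|\beta|\le nK^{n/2}\,(M^{n+1}M^n)^{n-1}\,M^{n-1}\le K^{3n/2}/M.\tag{12}$$

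**Step 4: a small root basis on which $h$ is positive.** If $\mathcal N$ is nonempty, it contains a simple root $\varepsilon_i$. Write $s_i=s_{\varepsilon_i}$. Replacing $h$ by $hs_i$ replaces $\mathcal N$ by $s_i(\mathcal N\setminus\{\varepsilon_i\})$. By induction there is a product $w=s_{i_1}\cdots s_{i_\ell}$, with $\ell=\#\mathcal N$, such that $h(w\varepsilon_i)>0$ for all $i$, and $\mathcal N$ consists of the roots
$$\beta_q=s_{i_1}\cdots s_{i_{q-1}}\varepsilon_{i_q}\qquad(1\le q\le\ell).$$

Telescoping gives
$$w\varepsilon_i=\varepsilon_i-\sum_q(\varepsilon_i,\varepsilon_{i_q})\beta_q.$$
Since $|(\varepsilon_i,\varepsilon_j)|\le M/2$, inequalities (11) and (12) yield
$$|w\varepsilon_i|\le1+\tfrac12K^{3n/2+1}\le K^{2n}.$$
Now (4) and (9) give
$$h(w\varepsilon_i)\ge K^{-(2n+1)(n-1)}.$$

If $d$ is a real root, so is $w^{-1}d$. Therefore $d=\pm\sum_ic_i\,w\varepsilon_i$ with all $c_i\ge0$, and
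$$|d|\le K^{2n}\sum_ic_i\le K^{2n^2+n-1}|h(d)|.$$
Applying this to $d_i$ and using (9), we obtain
$$|d_i|\le K^{2n^2+n}=(m+1)^{2n^2(n+1)(2n+1)}\le(m+1)^{8n^4}.$$
This proves Theorem B. ∎

## 5. Proof of Corollary C

Connected components can be treated separately, and a single vertex is trivial.

(1) Enumerate the numberings, the quivers $\Delta$ and the tuples of nonzero nonnegative vectors within the bounds of Theorem B. Each candidate has $O(n^6\log(m+1))$ bits. The matrix conditions can be checked in polynomial time.

To test whether a vector $d$ is a positive real root, accept if it is a simple root. Otherwise choose $i$ with $(d,\varepsilon_i)>0$ and replace $d$ by $s_id$. Reject if there is no such $i$ or a negative coordinate appears. This test is correct because every nonsimple positive real root admits such an $i$, and its image is again a positive real root. Each step decreases $|d|$.

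The whole search thus uses polynomial space. For fixed $n$, both the number of candidates and the number of reflection steps are polynomial in $m$.

(2) Apply (1) to both quivers. If only one is mutation-acyclic, they are inequivalent. Otherwise the search supplies an acyclic representative of each class. Two acyclic quivers are mutation equivalent exactly when they are related, up to isomorphism, by mutations at sinks and sources [CK, Corollary 4 and its proof]. This is a finite check.

(3) Given $A=kQ/I$, reject if $Q$ has a loop or a 2-cycle, or fails the test in (1). Otherwise the test supplies $\Delta$ and the $d_i$. Enumerate representations to find a rigid module $T_i$ of each dimension vector $d_i$. These exist by §4.1 and are unique up to isomorphism.

Compute $C=\operatorname{End}(\bigoplus T_i)$ and $\widetilde C=C\ltimes\operatorname{Ext}^2_C(DC,C)$ by linear algebra. By (S1) and (S5), $A$ is cluster-tilted if and only if $A\cong\widetilde C$. The existence of such an isomorphism is the solvability of a finite polynomial system, which is decidable over the stated fields. ∎
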